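# The cup is a square: a short proof that CP\*[V] is dagger compact

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coecke, Heunen and Kissinger proved that the normalisable dagger Frobenius algebras in a dagger compact category, with their completely positive maps, form a dagger compact category. We derive this theorem from one identity: in the algebra $\bar A\otimes A$, the cup is the Hermitian square of the name of the normaliser, in both orders. One order gives identities and duals, and the other gives composition. The proof needs neither the symmetry of normalisable algebras nor a reduction to special ones. We also deduce the embedding of Selinger's CPM-construction and the description of CP\*[FHilb].

## 1. Introduction

We prove the following result of [1, Theorem 3.5], with the original definitions, which are recalled in Section 2.

**Theorem A.** *If $\mathbf V$ is a dagger compact category, then so is $\mathrm{CP}^*[\mathbf V]$. Its composition, tensor product, dagger, cups and caps are those of $\mathbf V$.*

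Section 4 deduces the other two headline results of that paper, [1, Theorems 4.4 and 6.6].

### Previous proofs

I know of three routes to Theorem A.

1. **Direct verification** [1, 2]. One first proves that normalisable algebras are symmetric. Symmetry then gives a Kraus form for $\rho\rho^\dagger$, where $\rho$ is the regular action, and a formula for $\rho^\dagger\rho$. These are Theorem 2.6 and Lemmas 3.2 and 3.3 of [1]. They take twenty diagram rewrites and a separate trace identity. Further arguments treat composites, tensor products, swaps and caps.

2. **Splitting idempotents** ([1, §8] and [3]). One embeds $\mathrm{CP}^*[\mathbf V]$ in the dagger idempotent completion of $\mathrm{CPM}[\mathbf V]$. This uses the same preliminary results, together with Selinger's theorems that both constructions preserve dagger compactness [6, 7].

3. **Special algebras.** Coecke, Paquette and Pavlovic [4] treated special commutative algebras. Heunen and Vicary [5, Chapter 7] extended the method to special symmetric ones. This is the most economical treatment I know, but it assumes specialness and symmetry. To obtain Theorem A from it, one must still prove symmetry, show that rescaling makes each algebra special without changing the morphisms (compare [3, Lemma 1.2]), and match the two positivity conditions.

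### What is new

Let $A$ have normaliser $z$, let $\eta\in\bar A\otimes A$ be the cup, and put $v=(1\otimes z)\eta$. We show that

$$\langle v,wv\rangle=\langle\eta,w\rangle=\langle v,vw\rangle\qquad(w\in\bar A\otimes A).\tag{$\star$}$$

In a C\*-algebra this reads $vv^*=\eta=v^*v$.

The contribution is the reduction of the whole theorem to $(\star)$. The left equality makes the cup positive. The right equality turns contraction with a cap into a compression $P\mapsto k^\dagger Pk$, which preserves positivity. Everything else is a rearrangement of wires.

This removes the symmetry theorem, the Kraus-form lemma, and the separate calculations for swaps and caps. We use no rescaling, no spider theorem, and no theorem about CPM or idempotent completions. The only background is the graphical calculus of dagger compact categories [6].

Several ingredients are known, and those that go beyond this calculus are proved again below.

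- Testing complete positivity on one element is Choi's idea [8]. Categorical forms appear in [4, 5, 6].
- The calculus of names is from [9].
- The trace formula in the proof of Lemma 1 is a two-sided form of [1, Lemma 3.3], obtained here without symmetry.
- The model for $(\star)$ is the separability idempotent of a semisimple algebra.

## 2. Definitions and notation

Write $\bar X$ for the dual of $X$, and $\bar f=f_*$ for the conjugate of $f$. The swap is $\sigma$, the cup is $\eta_X:I\to\bar X\otimes X$, and the cap is $\varepsilon_X=\eta_X^\dagger\sigma$. We suppress the canonical unitaries, including $\bar{\bar X}\cong X$ and $\overline{X\otimes Y}\cong\bar X\otimes\bar Y$.

A morphism is *positive* if it has the form $h^\dagger h$. Positive morphisms are closed under tensor products, conjugation and compressions $P\mapsto k^\dagger Pk$.

A *state* of $X$ is a morphism $I\to X$, and $\langle x,y\rangle=x^\dagger y$. The *name* of $f:X\to Y$ is the state $[f]=(1\otimes f)\eta_X$ of $\bar X\otimes Y$. Sliding boxes along wires gives

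$$(\bar S\otimes T)[Z]=[TZS^\dagger],\qquad \langle[S],[T]\rangle=\operatorname{Tr}(S^\dagger T),\qquad\langle\eta,\bar x\otimes y\rangle=\langle x,y\rangle.\tag{1}$$

**Variables.** We use vector notation as abstract index notation for string diagrams. A free variable occurs once on each side of an equation and labels an open wire. Erasing the variables leaves an equation between morphisms of $\mathbf V$, and that equation is what is asserted.

In particular, a variable of type $X\otimes Y$ is a pair of wires and may be written $x\otimes y$. We also label the two legs of a fixed state as in Sweedler notation, for example $\eta=\bar e\otimes e$. No sums, bases or supply of points are assumed.

**Objects.** A *dagger Frobenius algebra* is a monoid $(A,m,u)$ satisfying

$$m^\dagger m=(1\otimes m)(m^\dagger\otimes1)=(m\otimes1)(1\otimes m^\dagger).$$

Write $xy=m(x\otimes y)$, $L_x=m(x\otimes1)$ and $R_x=m(1\otimes x)$. Throughout, $M$ stands for either $L$ or $R$. Label the left input and output of the first Frobenius equation by $y$ and $x^\dagger$, and do the same on the right in the second. The two equations become

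$$M_x^\dagger M_y=M_{M_x^\dagger y}.\tag{F}$$

The algebra is *normalisable* if there is a positive invertible $z:A\to A$ that is *central*, meaning $M_{zx}=zM_x=M_xz$, and satisfies

$$\operatorname{Tr}(L_xz^2)=\langle u,x\rangle.\tag{N}$$

These algebras are the objects of $\mathrm{CP}^*[\mathbf V]$, and we call them simply *algebras*.

Tensor products and conjugation preserve each of the axioms. So $I$, $A\otimes B$ and $\bar A$ are algebras, with normalisers $1$, $z_A\otimes z_B$ and $\bar z_A$, and with

$$M_{x\otimes y}=M_x\otimes M_y,\qquad M_{\bar x}=\overline{M_x}.\tag{2}$$

**Morphisms.** A map $\Phi:\bar X\otimes X\to\bar Y\otimes Y$ is *completely positive* if, for some $g:X\to K\otimes Y$, it equals $\bar g\otimes g$ with the two $K$-wires joined. In variables,

$$\langle\bar b\otimes b',\Phi(\bar a\otimes a')\rangle=\big\langle(1\otimes b^\dagger)ga,\ (1\otimes b'^\dagger)ga'\big\rangle.\tag{3}$$

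The *action* of an algebra $A$ is the map $\rho_A:A\to\bar A\otimes A$ given by $\rho_A(x)=[R_x]$. A map $f:A\to B$ is a morphism of $\mathrm{CP}^*[\mathbf V]$, or a *CP\*-map*, if $\rho_Bf\rho_A^\dagger$ is completely positive [1, Definition 3.1].

## 3. Proof of Theorem A

**Lemma 1.** *For every algebra $A$, the state $v=[z]$ satisfies $(\star)$.*

*Proof.* Write $m^\dagger u=c\otimes c'$. The Frobenius and unit laws give $y=c\,\langle u,c'y\rangle=\langle u,yc\rangle\,c'$. Therefore

$$\operatorname{Tr}L_x=\langle u,c'xc\rangle=\operatorname{Tr}R_x.$$

Since $M_xz^2=M_{z^2x}$, equation (N) holds for $R$ as well as for $L$. For either choice of $M$, we now have

$$\begin{aligned}
\langle v,M_{\bar x\otimes y}\,v\rangle
&=\operatorname{Tr}(zM_yzM_x^\dagger)&&\text{by (1), (2) and }z^\dagger=z\\
&=\operatorname{Tr}(M_x^\dagger M_yz^2)&&\text{by cyclicity and centrality}\\
&=\langle u,M_x^\dagger y\rangle&&\text{by (F) and (N)}\\
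&=\langle\eta,\bar x\otimes y\rangle&&\text{by }M_xu=x\text{ and (1).}\qquad\square
\end{aligned}$$

For a state $s$ of an algebra, write $s\ge0$ if $R_s$ is positive. Call a unitary $\pi$ between algebras *multiplicative* if $\pi(xy)=\pi(x)\pi(y)$. Identities, associators, unitors and swaps are multiplicative, by naturality and coherence.

**Lemma 2.**

*(a) If $s,t\ge0$, then $s\otimes t\ge0$, $\bar s\ge0$, and $\pi s\ge0$ for every multiplicative unitary $\pi$.*

*(b) The cup satisfies $\eta_A\ge0$ in $\bar A\otimes A$.*

*(c) If $s\ge0$ in $(\bar A\otimes A)\otimes C$, then $(\eta_A^\dagger\otimes1)s\ge0$ in $C$.*

*Proof.* (a) The three operators are $R_s\otimes R_t$, $\overline{R_s}$ and $\pi R_s\pi^\dagger$.

(b) The left half of $(\star)$ says $\eta=R_v^\dagger v$. By (F) in the algebra $\bar A\otimes A$,

$$R_\eta=R_v^\dagger R_v.$$

(c) The right half of $(\star)$ says $v^\dagger R_wv=\eta^\dagger w$. Hence $(v^\dagger\otimes1)R_{w\otimes y}(v\otimes1)=(\eta^\dagger w)R_y$. Plugging $s$ into the wires $w\otimes y$ gives

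$$R_{(\eta^\dagger\otimes1)s}=(v\otimes1)^\dagger R_s\,(v\otimes1).\qquad\square$$

The next lemma only unfolds the definition of a CP\*-map. It uses none of the algebra axioms.

**Lemma 3.** *A map $f:A\to B$ is a CP\*-map if and only if $[f]\ge0$ in $\bar A\otimes B$.*

*Proof.* Given $\Phi:\bar X\otimes X\to\bar Y\otimes Y$, bend two wires to obtain its Choi operator $J(\Phi)$ on $\bar X\otimes Y$:

$$\langle\bar a'\otimes b',J(\Phi)(\bar a\otimes b)\rangle=\langle\bar b\otimes b',\Phi(\bar a\otimes a')\rangle.$$

Maps $g:X\to K\otimes Y$ correspond bijectively to maps $h:\bar X\otimes Y\to\bar K$, by $h(\bar a\otimes b)=\overline{(1\otimes b^\dagger)ga}$. Under this correspondence, (3) reads $J(\Phi)=h^\dagger h$. Thus

$$\Phi\text{ is completely positive}\iff J(\Phi)\text{ is positive}.\tag{4}$$

By definition of the action, $\langle\bar b\otimes b',\rho(y)\rangle=\langle b',by\rangle$. Writing $[f]=\bar e\otimes f(e)$, we get

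$$\langle\bar b\otimes b',\rho_Bf\rho_A^\dagger(\bar a\otimes a')\rangle=\langle ae,a'\rangle\,\langle b',bf(e)\rangle=\langle\bar a'\otimes b',R_{[f]}(\bar a\otimes b)\rangle.$$

So $J(\rho_Bf\rho_A^\dagger)=R_{[f]}$. $\square$

**Proof of Theorem A.** Let $f$ and $g$ be CP\*-maps, composable where required, and let $\pi$ be a multiplicative unitary. In any dagger compact category,

$$\begin{aligned}
[gf]&=(1\otimes\eta^\dagger\sigma\otimes1)([f]\otimes[g]), &\qquad [\pi]&=(1\otimes\pi)\eta,\\
[f\otimes g]&=(1\otimes\sigma\otimes1)([f]\otimes[g]), & [\eta]&=\eta,\\
[f^\dagger]&=\sigma\,\overline{[f]}.
\end{aligned}$$

Every right-hand side is $\ge0$ by Lemma 2. For $[gf]$, use (a) to move the two contracted factors to the front, and then apply (c).

By Lemma 3, the CP\*-maps are therefore closed under composition, tensor product and dagger. They include all identities, associators, unitors, swaps and cups, and hence all caps. The axioms of a dagger compact category are equations between such maps, and they hold because they hold in $\mathbf V$. $\square$

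## 4. The two companion theorems

### Matrix algebras

The category $\mathrm{CPM}[\mathbf V]$ has the objects of $\mathbf V$. Its morphisms $X\to Y$ are the completely positive maps $\bar X\otimes X\to\bar Y\otimes Y$.

As in [1], call $\mathbf V$ *positive-dimensional* if each $X$ has a positive invertible scalar $t$ with $t^2\dim(X)\,1_X=1_X$. Let $\mathcal B(X)=\bar X\otimes X$, with multiplication $1\otimes\varepsilon\otimes1$ and unit $\eta$. The monoid and Frobenius laws are equalities of wirings. Also $\operatorname{Tr}L_w=\dim(X)\langle\eta,w\rangle$, so $t\cdot1$ is a normaliser.

**Theorem B** [1, Theorem 4.4]. *If $\mathbf V$ is positive-dimensional, then $X\mapsto\mathcal B(X)$, $\Phi\mapsto\Phi$ is a full, faithful, strong dagger symmetric monoidal functor $\mathrm{CPM}[\mathbf V]\to\mathrm{CP}^*[\mathbf V]$.*

*Proof.* For $T:X\to X$, we claim that $[T]\ge0$ in $\mathcal B(X)$ exactly when $T$ is positive. Since $R_{[T]}=1_{\bar X}\otimes T$, one direction is clear. Conversely, if $1\otimes T=h^\dagger h$, then $k=t\,(1_X\otimes h)(\varepsilon^\dagger\otimes1_X)$ satisfies $k^\dagger k=t^2\dim(X)\,T=T$.

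The middle swap $\varphi:\mathcal B(X)\otimes\mathcal B(Y)\to\mathcal B(X\otimes Y)$ is a multiplicative unitary, and $\overline{\mathcal B(X)}=\mathcal B(\bar X)$. For $\Phi:\mathcal B(X)\to\mathcal B(Y)$, the definition of $J$ says that $\varphi[\Phi]=[J(\Phi)]$ in $\mathcal B(\bar X\otimes Y)$. By Lemmas 3 and 2(a), the claim, and (4),

$$\Phi\text{ is CP}^*\iff[J(\Phi)]\ge0\iff J(\Phi)\text{ is positive}\iff\Phi\text{ is completely positive}.$$

Both categories take composition and daggers from $\mathbf V$, so we have a full and faithful dagger functor.

The tensor product in $\mathrm{CPM}[\mathbf V]$ is by definition $\varphi(\Phi\otimes\Psi)\varphi^\dagger$, so the unitary CP\*-maps $\varphi$ are natural. Finally, $\mathcal B(I)\cong I$ canonically, and each coherence condition equates two descriptions of the same permutation of wires. $\square$

### Hilbert spaces

**Theorem C** [1, Theorem 6.6]. *$\mathrm{CP}^*[\mathbf{FHilb}]$ is equivalent to the category of finite-dimensional C\*-algebras and completely positive maps in the usual sense.*

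*Proof.* We obtain the C\*-structure from the regular representation, an idea taken from [10].

*Objects.* Let $A$ be an algebra in $\mathbf{FHilb}$, and put $x^*=L_x^\dagger u$. Setting $y=u$ in (F) gives $L_x^\dagger=L_{x^*}$. So $L$ identifies $A$ with a \*-subalgebra of $\operatorname{End}(A)$, and $A$ is a C\*-algebra. By (2), this is compatible with tensor products.

We have $\langle x,y\rangle=u^\dagger(x^*y)$, and $u^\dagger$ is a trace by (N). Hence $R_x^\dagger=R_{x^*}$, so $R$ is a faithful \*-representation of $A^{\mathrm{op}}$. Thus $s\ge0$ has its usual C\*-algebraic meaning.

Conversely, let $A$ be a finite-dimensional C\*-algebra, and put $\langle x,y\rangle=\operatorname{Tr}L_{x^*y}$. This is an inner product: for $x\ne0$, the operator $L_{x^*x}$ has the spectrum of $x^*x$, and so has strictly positive trace. Clearly $L_x^\dagger=L_{x^*}$, which gives (F) for $L$. The other Frobenius equation is the adjoint of this one, and (N) holds with $z=1$. So every finite-dimensional C\*-algebra arises.

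*Morphisms.* A positive element $s$ of $\mathbb M_n\otimes A$ is a CP\*-map out of $I$, by Lemma 3. If $f:A\to B$ is a CP\*-map, then $(1\otimes f)s\ge0$ by Theorem A. So $f$ is completely positive in the usual sense.

Conversely, suppose $f$ is completely positive in the usual sense. Then $1_{\bar A}\otimes f$ preserves positive elements, because $\bar A$ is a \*-subalgebra of a matrix algebra. By Lemma 2(b), $[f]=(1\otimes f)\eta\ge0$, so $f$ is a CP\*-map.

The functor that forgets the inner product is therefore full, faithful and surjective on objects. $\square$

**Remark.** The proof of Theorem C in [1] invokes Proposition 6.2 there, which states that every dagger Frobenius algebra in $\mathbf{FHilb}$ is normalisable. That statement is too strong. Give $\mathbb M_2$ the inner product $\operatorname{Tr}(Qx^*y)$ with $Q=\operatorname{diag}(1,2)$. Then $L_x^\dagger=L_{x^*}$, so the Frobenius law holds. But $u^\dagger(y)=\operatorname{Tr}(Qy)$ is not a trace, so no normaliser exists. The proof above does not use that proposition.
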